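\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mtp}{{\rm MTP}_{2}}

\title{Which elliptical distributions are associated?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pitt proved that a Gaussian vector is associated if and only if its correlations are nonnegative. For other elliptical distributions the available criteria concern stronger properties, such as total positivity, which fail for many standard models. We determine which elliptical families contain a nondegenerate associated member. The answer is the same in every dimension: the square of the marginal tail must lie between two dilations of that tail. The Laplace, logistic and exponential power families qualify, whereas the Student, stable and compactly supported families do not. We also determine which correlation structures, finite or infinite, carry a non-Gaussian associated scale mixture of normals. They are those whose correlations are bounded below by a positive constant and whose Gaussian width is finite. The width also gives, up to constants, the boundary of association for each mixing law and the amount of scale variation that association tolerates. One of our tools is a sharp quantitative form of Pitt's theorem.
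\end{abstract}

\maketitle

\section{Introduction}

Association \citep{esary1967} is the form of positive dependence that makes all increasing events positively correlated. It underlies product bounds in reliability and simultaneous inference, and it is the conclusion of the FKG inequality \citep{fkg1971}. It involves all pairs of increasing events at once, so it is rarely checked directly. One usually verifies a stronger condition, such as multivariate total positivity of order two ($\mtp$, \citealp{karlin1980}). The Gaussian family is a notable exception: by a theorem of \cite{pitt1982}, a Gaussian vector is associated exactly when its correlations are nonnegative.

This paper asks what replaces Pitt's theorem in the elliptical family. We first fix the terminology. A set $A\subseteq\R^d$ is \emph{increasing} if it is Borel and $x\in A$, $y\geq x$ (coordinatewise) imply $y\in A$.

\begin{defn}
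A random vector $X$ is \emph{associated} if
\[
C(A,B)\;:=\;\P(X\in A\cap B)-\P(X\in A)\,\P(X\in B)\;\geq\;0
\]
for all increasing sets $A,B$. It is \emph{positively quadrant dependent} (PQD, \citealp{lehmann1966}) if this holds for all sets $A=\{x_i>a\}$ and $B=\{x_j>b\}$. A process is associated if all its finite subvectors are.
\end{defn}

\begin{defn}
Let $U$ be a rotation invariant random vector in $\R^d$, $d\geq 2$, with $\P(U=0)=0$. The \emph{elliptical family} generated by $U$ consists of the laws of $X=\Sigma^{1/2}U$, where $\Sigma$ is a correlation matrix. Its \emph{marginal tail} is $\Psi(r)=\P(U_1>r)$.
\end{defn}

We call the entries of $\Sigma$ correlations even when $U$ has no moments. Location and marginal scales are omitted because both dependence notions are invariant under strictly increasing transformations of the coordinates. For the same reason our results apply to elliptical copulas.

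Earlier work deals with the uncorrelated case or with properties stronger than association. \cite{sampson1983} showed that a rotation invariant density is positively orthant dependent only if it is Gaussian. \cite{sampson1983} and \cite{abdous2005} characterized total positivity in dimension two. The closest work to ours is \cite{rossell2021}, who characterized $\mtp$ elliptical densities in every dimension. They found that the class shrinks towards the Gaussian as $d$ grows and that it contains no Laplace or Student distribution. They also proved that a conditionally increasing elliptical vector with a zero partial correlation is Gaussian. It is also well known that Student copulas are not PQD, because they are tail dependent in all four corners; see \cite{hult2002} for tail dependence in elliptical laws. To our knowledge, the following two basic questions have remained open.
\begin{enumerate}[(Q1)]
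\item Which elliptical families contain an associated law with nonsingular $\Sigma$?
\item Which correlation structures carry a non-Gaussian associated elliptical vector or process?
\end{enumerate}

Theorem~\ref{th:family} answers (Q1), with no assumptions on densities or moments.
\begin{quote}
An elliptical family has a nonsingular associated member if and only if $\Psi$ is positive and, for some constants $K,\kappa>1$,
\begin{equation}\label{eq:T}
\Psi(Kr)\;\leq\;\Psi(r)^2\;\leq\;\Psi(\kappa r)\qquad\text{for all large }r.
\end{equation}
In that case every member with high enough correlations is associated. Otherwise no nonsingular member is even PQD.
\end{quote}
The criterion depends neither on the dimension nor on the center of the distribution. In contrast, $\mtp$ constrains the second derivative of the log-density at every point. In particular, we obtain associated Laplace distributions in every dimension, although none of them is $\mtp$.

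For (Q2) we consider \emph{scale mixtures of normals} $X_t=RG_t$, $t\in T$. Here $G$ is a centered Gaussian process with correlation kernel $\Sigma$, and $R>0$ is independent of $G$. Every elliptical process of infinite rank with no atom at zero has this form \citep{schoenberg1938}, and $X$ is Gaussian exactly when $R$ is constant. Two numbers turn out to matter, the least correlation and the \emph{Gaussian width}
\[
\varrho(\Sigma)=\inf_{s,t\in T}\Sigma_{st},\qquad\quad
w(\Sigma)=\sup_{S\subseteq T\text{ finite}}\E\max_{t\in S}G_t .
\]
Theorem~\ref{th:kernel} gives the answer.
\begin{quote}
There is a nonconstant $R$ for which $RG$ is associated if and only if $\varrho(\Sigma)>0$ and $w(\Sigma)<\infty$.
\end{quote}
For a fixed positive lower bound on the correlations and large $w$, the relative variation of $R$ that can always be tolerated has exact order $1/w$. We also fix the law of $R$ and let $\Sigma$ vary. If $R$ is nonconstant and \eqref{eq:T} holds, then association holds for small width and fails for large width, with thresholds that do not depend on the dimension (Theorem~\ref{th:width}).

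The paper is organized as follows. Section~\ref{sec:review} collects background facts. Section~\ref{sec:family} answers (Q1). Section~\ref{sec:mixtures} proves a sharp form of Pitt's theorem and answers (Q2). Section~\ref{sec:examples} applies the results to standard models, and Section~\ref{sec:discussion} states what remains open.

Throughout, $G$ is a centered Gaussian vector or process with unit variances, and $\one$ is the vector of ones. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density, and $\bar\Phi=1-\Phi$. The bivariate standard normal distribution function and density with correlation $\rho$ are $\Phi_\rho$ and $\varphi_\rho$.

\section{Preliminaries}\label{sec:review}

\subsection{Association}

Association is preserved under weak limits \citep{esary1967}. We use two elementary facts about $C(A,B)$. Abbreviating $\P(X\in A)$ to $\P(A)$, we have
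\begin{equation}\label{eq:table}
C(A,B)\;=\;\P(A\cap B)\,\P(A^c\cap B^c)-\P(A\setminus B)\,\P(B\setminus A).
\end{equation}
Further, if $A$ is increasing then so is $A^*:=-(A^c)$. When $X$ and $-X$ have the same law,
\begin{equation}\label{eq:star}
\P(A^*)=1-\P(A),\qquad C(A^*,B^*)=C(A,B).
\end{equation}
If $A$ or $B$ is empty or the whole space then $C(A,B)=0$, so we always exclude these cases.

\subsection{Radial and marginal tails}

Write $U=\xi\Theta$, where $\xi=|U|$ and $\Theta$ is uniform on the unit sphere and independent of $\xi$; see \cite{fang1990}. Let $H(r)=\P(\xi>r)$ be the radial tail. Since $d\geq 2$, the variable $\Theta_1$ has a density that is bounded below on $[0,\frac12]$, and $U_1$ has a continuous distribution. With $c_0=\P(\Theta_1\geq \frac12)>0$,
\begin{equation}\label{eq:tails}
c_0H(2r)\;\leq\;\Psi(r)\;\leq\;H(r)\qquad\text{for } r>0.
\end{equation}

\begin{lem}\label{lem:tails}
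The following are equivalent, each inequality being required for all large $r$.
\begin{enumerate}[(a)]
\item $\Psi(Kr)\leq\Psi(r)^2$ for some $K>1$.
\item $H(Kr)\leq MH(r)^2$ for some $K>1$ and $M<\infty$.
\item $H(Lr)\leq H(r)^3$ for some $L>1$.
\end{enumerate}
\end{lem}
\begin{proof}
Under (a), \eqref{eq:tails} gives $H(2Kr)\leq H(r)^2/c_0$, which is (b). Under (b) we have $H(Kr)\leq H(r)^{3/2}$ for large $r$, and three iterations give (c) with $L=K^3$. Under (c),
\[
\Psi(2Lr)\leq H(2r)^3\leq c_0^{-3}\Psi(r)^3\leq\Psi(r)^2
\]
for large $r$, which is (a).
\end{proof}

\subsection{Gaussian inequalities}

Let $G\sim N(0,\Sigma)$ in $\R^d$. Suppose that $F$ is a maximum of finitely many centered linear functions of $G$, each with standard deviation at most $\sigma>0$. Gaussian concentration \citep{ledoux2001} states that for $x\geq0$
\begin{equation}\label{eq:conc}
\P(F\geq \E F+\sigma x)\leq e^{-x^2/2},\qquad \P(F\leq \E F-\sigma x)\leq e^{-x^2/2}.
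\end{equation}

Now let $\Sigma$ be nonsingular and put $\|h\|=(h^T\Sigma^{-1}h)^{1/2}$. For every Borel set $A$ the Neyman--Pearson lemma gives
\begin{equation}\label{eq:shift}
\big|\Phi^{-1}(\P(G+h\in A))-\Phi^{-1}(\P(G\in A))\big|\;\leq\;\|h\|
\end{equation}
whenever $0<\P(G\in A)<1$. The Gaussian isoperimetric inequality \citep{borell1975,sudakov1974} states that passing from $A$ to its $r$-neighborhood in the norm $\|\cdot\|$ raises $\Phi^{-1}(\P(G\in A))$ by at least $r$. For increasing sets these facts have the following consequence.

\begin{lem}\label{lem:diag}
Let $\Sigma$ be a nonsingular correlation matrix, let $A$ be increasing with $\P(G\in A)=\Phi(a)$, and let $r\geq0$.
\begin{enumerate}[(i)]
\item $\P(G+r\one\in A)\geq\Phi(a+r)$.
\item If all entries of $\Sigma$ are at least $\rho>0$, then
\[
\P(G+r\one\in A)\leq\Phi(a+r/\sqrt\rho),\qquad \P(G-r\one\in A)\geq\Phi(a-r/\sqrt\rho).
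\]
\end{enumerate}
\end{lem}
\begin{proof}
Since $\Sigma$ has unit diagonal, $|h_i|\leq\|h\|$ for every $h$. The $r$-neighborhood of $A$ is therefore contained in $A-r\one$, and (i) follows from isoperimetry.

For (ii), let $u_1,\ldots,u_d$ be the columns of $\Sigma^{1/2}$ and let $y$ be the point of least Euclidean norm in their convex hull. Then $|y|^2\geq\rho$ and $\langle u_i,y\rangle\geq|y|^2$ for all $i$. Hence $h=\Sigma^{1/2}y/|y|^2$ satisfies $h\geq\one$ and $\|h\|\leq\rho^{-1/2}$. Now use that $A$ is increasing and apply \eqref{eq:shift} to $\pm rh$.
\end{proof}

\section{Elliptical families with an associated member}\label{sec:family}

\subsection{Nearly comonotone vectors}

A vector with identical coordinates is associated. Our first result shows that under \eqref{eq:T} this survives every perturbation that is small compared with the radial variable. The dimension of the perturbed vector plays no role, which we exploit in Section~\ref{sec:mixtures}.

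\begin{prop}\label{prop:perturb}
Suppose that $\Psi$ is positive and satisfies \eqref{eq:T}. There is $\varepsilon>0$, depending only on the law of $U$, with the following property. Let $X$ be a random vector of any dimension such that $X$ and $-X$ have the same law and $X_1$ has the law of $U_1$. If $D=\max_i|X_i-X_1|$ satisfies
\begin{equation}\label{eq:D}
\P(D>\varepsilon r)\;\leq\;2H(r)\qquad\text{for all }r>0,
\end{equation}
then $X$ is associated.
\end{prop}

\begin{proof}
We choose the constants in the following order. Take $\theta\in(0,\frac14)$ with $\kappa(1-2\theta)\geq1+2\theta$, and take $L$ from Lemma~\ref{lem:tails}(c). Let $c_1>0$ be the infimum of $\P(\Theta_1\in I)$ over all intervals $I\subseteq[0,\frac12]$ of length at least $\theta/(4L)$. Take $r_0>0$ so large that \eqref{eq:T} and Lemma~\ref{lem:tails}(c) hold for $r\geq r_0/2$, and
\begin{equation}\label{eq:r0}
H(4r_0)\;\leq\;\tfrac1{16}\min(c_0^2,c_1).
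\end{equation}
Finally, take $0<\varepsilon\leq\theta/(16L)$ so small that
\begin{equation}\label{eq:eps}
\sup_{s\in\R}\P(|U_1-s|\leq\sqrt\varepsilon)+2H(1/\sqrt\varepsilon)\;\leq\;\tfrac14c_0^2H(4r_0)^2.
\end{equation}
This is possible because $U_1$ has a continuous distribution and $H$ is positive.

Let $A,B$ be increasing sets and define $a=\inf\{t:t\one\in A\}$ and $b=\inf\{t:t\one\in B\}$. Both are finite. If $\min_ix_i>a$ then $x\in A$, and if $x\in A$ then $\max_ix_i\geq a$. Therefore
\begin{equation}\label{eq:sandwich}
\{X_1-D>a\}\;\subseteq\;\{X\in A\}\;\subseteq\;\{X_1+D\geq a\},
\end{equation}
and likewise for $B$. Passing to $(A^*,B^*)$ changes $(a,b)$ into $(-a,-b)$. By \eqref{eq:star}, and after exchanging $A$ and $B$ if needed, we may assume that $a\geq|b|$.

Put $\hat a=\max(a,r_0)$ and $h=H(4\hat a)$. By \eqref{eq:D} and the choice of $\varepsilon$,
\begin{equation}\label{eq:error}
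\P(D>\theta\hat a/4)\;\leq\;2H(4L\hat a)\;\leq\;2h^3.
\end{equation}
By \eqref{eq:sandwich}, $X\in A\cap B$ when $X_1-D>a$, and $X\in A^c\cap B^c$ when $X_1+D<-a$. By \eqref{eq:tails}, \eqref{eq:r0} and \eqref{eq:error}, each of these two events has probability at least
\[
\Psi(2\hat a)-\P(D>\hat a)\;\geq\;c_0h-2h^3\;\geq\;\tfrac12c_0h.
\]
Hence \eqref{eq:table} and \eqref{eq:sandwich} give
\begin{equation}\label{eq:main}
C(A,B)\;\geq\;\tfrac14c_0^2h^2-\P(a-D\leq X_1\leq b+D).
\end{equation}
We distinguish three cases.

\emph{Case 1: $a\leq r_0$.} Since $b\leq a$, the last probability in \eqref{eq:main} is at most $\P(|X_1-a|\leq D)$. Splitting according to whether $D\leq\sqrt\varepsilon$, we bound it by the left side of \eqref{eq:eps}. Here $h=H(4r_0)$, so $C(A,B)\geq0$.

\emph{Case 2: $a>r_0$ and $b\leq(1-\theta)a$.} The event in \eqref{eq:main} forces $2D\geq\theta a$. By \eqref{eq:error} and \eqref{eq:r0} its probability is at most $2h^3\leq\frac14c_0^2h^2$, so again $C(A,B)\geq0$.

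\emph{Case 3: $a>r_0$ and $(1-\theta)a<b\leq a$.} Let $e=2h^3$, so that $\P(D>\theta a)\leq e\leq 1$. By \eqref{eq:sandwich},
\[
\max\{\P(A),\P(B)\}\leq\Psi((1-2\theta)a)+e,\qquad \P(A\cap B)\geq\Psi((1+\theta)a)-e.
\]
The second inequality in \eqref{eq:T} and the choice of $\theta$ give
\[
\Psi((1-2\theta)a)^2\leq\Psi((1+2\theta)a).
\]
Consequently
\[
C(A,B)\;\geq\;\P\big((1+\theta)a<U_1\leq(1+2\theta)a\big)-4e .
\]
Condition on $\xi$ and suppose that $4a<\xi\leq4La$. The last event then says that $\Theta_1$ lies in a subinterval of $[0,\frac12]$ of length $\theta a/\xi\geq\theta/(4L)$. Moreover, $\P(4a<\xi\leq4La)\geq h-h^3\geq h/2$. Thus
\[
C(A,B)\;\geq\;\tfrac12c_1h-8h^3\;\geq\;0
\]
by \eqref{eq:r0}.
\end{proof}

\subsection{The characterization}

\begin{thm}\label{th:family}
For the elliptical family generated by $U$ in $\R^d$, $d\geq2$, the following are equivalent.
\begin{enumerate}[(i)]
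\item $\Sigma^{1/2}U$ is PQD for some nonsingular $\Sigma$.
\item $\Sigma^{1/2}U$ is associated for some nonsingular $\Sigma$.
\item There is $\rho_0<1$ such that $\Sigma^{1/2}U$ is associated whenever all entries of $\Sigma$ are at least $\rho_0$.
\item $\Psi$ is positive and satisfies \eqref{eq:T} for some $K,\kappa>1$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i). Write $X_i=\langle u_i,U\rangle$, where the unit vectors $u_i$ are the columns of $\Sigma^{1/2}$.

Assume (i) and let $\rho=\Sigma_{12}\in(-1,1)$. If $X_1>r$ and $X_2>r$, then the component of $U$ in the direction of $u_1+u_2$ exceeds $2r/|u_1+u_2|$. Hence PQD gives
\begin{equation}\label{eq:same}
\Psi(r)^2\;\leq\;\Psi\Big(r\sqrt{2/(1+\rho)}\Big)\qquad\text{for all }r>0.
\end{equation}
This is the second inequality in \eqref{eq:T}. Since $\Psi$ is positive near zero, it also shows that $\Psi$ is positive everywhere.

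Next, PQD gives $\P(X_1>r,\,X_2\leq-r)\leq\Psi(r)^2$. The unit vector in the direction of $u_1-u_2$ has inner products $\pm\sqrt{(1-\rho)/2}$ with $u_1$ and $u_2$. So for every $K>\sqrt{2/(1-\rho)}$ the event
\[
\{\langle u_1,\Theta\rangle\geq1/K,\ \ \langle u_2,\Theta\rangle\leq-1/K\}
\]
has positive probability $p_K$. Intersecting it with $\{\xi>Kr\}$ we obtain
\begin{equation}\label{eq:opposite}
p_K\,H(Kr)\;\leq\;\Psi(r)^2\;\leq\;H(r)^2\qquad\text{for all }r>0.
\end{equation}
By Lemma~\ref{lem:tails} the first inequality in \eqref{eq:T} holds as well. This proves (iv).

Finally, assume (iv). If all correlations are at least $\rho_0$ then
\[
\max_i|X_i-X_1|\;\leq\;\xi\max_i|u_i-u_1|\;\leq\;\xi\sqrt{2-2\rho_0}.
\]
Thus \eqref{eq:D} holds for $\rho_0=1-\varepsilon^2/2$, and Proposition~\ref{prop:perturb} gives (iii).
\end{proof}

\section{Scale mixtures of normals in arbitrary dimension}\label{sec:mixtures}

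In this section $X=RG$, and $\Psi(r)=\E\bar\Phi(r/R)$. This function is positive, and the second inequality in \eqref{eq:T} holds automatically with $\kappa=\sqrt2$. Indeed, \eqref{eq:same} for two independent normal variables reads $\bar\Phi(x)^2\leq\bar\Phi(\sqrt2x)$, and Jensen's inequality does the rest. So only the first inequality in \eqref{eq:T} is a restriction.

\subsection{The role of the Gaussian width}

When the width is large, the largest coordinate of $X$ is close to $Rw$ and the smallest is close to $-Rw$. Both are increasing functions of $X$, but they respond to $R$ in opposite ways. The next lemma quantifies this obstruction.

\begin{lem}\label{lem:obstruction}
Let $T$ be finite, let $w=w(\Sigma)$, and suppose that $RG$ is associated. Then for all $r>0$ and $0<x<w$,
\begin{equation}\label{eq:obstruction}
\big(1-2e^{-x^2/2}\big)\,\P(R\geq r)\;\leq\;\Big\{\P\Big(R>r\,\frac{w-x}{w+x}\Big)+e^{-x^2/2}\Big\}^2 .
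\end{equation}
\end{lem}
\begin{proof}
Put $y=r(w-x)$. The events $A=\{\max_tX_t>y\}$ and $B=\{\min_tX_t\geq-y\}$ are increasing, and $\P(B^c)=\P(A)$ by symmetry. Association gives $\P(A\cap B^c)\leq\P(A)^2$.

The event $A\cap B^c$ occurs if $R\geq r$ and both $\max_tG_t$ and $\max_t(-G_t)$ exceed $w-x$. The event $A$ requires $R>y/(w+x)$ or $\max_tG_t>w+x$. Now use \eqref{eq:conc} and the independence of $R$ and $G$.
\end{proof}

\begin{thm}\label{th:width}
Fix a nonconstant positive random variable $R$, and let $\Sigma$ be a correlation kernel on an arbitrary index set.
\begin{enumerate}[(i)]
\item There is $w_1<\infty$, depending only on the law of $R$, such that $RG$ is not associated if $w(\Sigma)>w_1$.
\item If \eqref{eq:T} holds then there is $w_0>0$, depending only on the law of $R$, such that $RG$ is associated if $w(\Sigma)\leq w_0$.
\item If \eqref{eq:T} fails then $RG$ is not associated unless $w(\Sigma)=0$.
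\end{enumerate}
\end{thm}

\begin{proof}
It suffices to consider finite index sets.

(i) Choose $r$ with $p=\P(R\geq r)\in(0,1)$. Then choose $x$ so large that $(1-2e^{-x^2/2})p>(p+e^{-x^2/2})^2$. As $w\to\infty$ the right side of \eqref{eq:obstruction} tends to $(p+e^{-x^2/2})^2$. So \eqref{eq:obstruction} fails for all large $w$.

(ii) We may assume that $w=w(\Sigma)>0$. Let $F=\max_t|G_t-G_1|$. Then $\E F\leq2w$. Since $\E(G_t-G_1)_+\leq w$, each difference $G_t-G_1$ has standard deviation at most $\sqrt{2\pi}\,w\leq 3w$. By \eqref{eq:conc}, $\P(F>3w(1+z))\leq e^{-z^2/2}$ for $z\geq 0$. Treating $z\geq1$ and $z<1$ separately, we get
\[
\P(F>6wz)\;\leq\;2e^{-z^2/2}\qquad\text{for all }z\geq0.
\]
Let $U$ be $R$ times a standard normal vector in $\R^2$, so that $H(r)=\E e^{-r^2/(2R^2)}$. Then $D=RF$ satisfies $\P(D>6wr)\leq2H(r)$, and Proposition~\ref{prop:perturb} applies with $w_0=\varepsilon/6$.

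(iii) If $w(\Sigma)>0$ then some pair of coordinates has correlation below one. If this correlation equals $-1$, the pair is clearly not PQD. Otherwise it is not PQD by Theorem~\ref{th:family} with $d=2$.
\end{proof}

\subsection{A sharp form of Pitt's theorem}

Theorem~\ref{th:width}(ii) concerns correlations close to one. To treat arbitrary positive correlations we need to know by how much Pitt's inequality is strict. Lower bounds on the correlation of increasing sets go back to \cite{talagrand1996}; see \cite{kalai2016} for Gaussian versions. The bound below says that the worst case is a pair of half-spaces.

Its proof follows the method that \cite{mossel2015} and \cite{eldan2015} used for Gaussian noise stability, including the gradient bound of \cite{bakry1996}. The additional ingredient is that for increasing sets isoperimetry supplies a matching lower bound on the gradient.

\begin{prop}\label{prop:pitt}
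Let $\Sigma$ be a nonsingular correlation matrix whose entries are at least $\rho\in[0,1)$. If $A,B$ are increasing, $\P(G\in A)=\Phi(a)$ and $\P(G\in B)=\Phi(b)$, then
\[
\P(G\in A\cap B)\;\geq\;\Phi_\rho(a,b).
\]
Equality holds for $A=\{x_i\geq-a\}$ and $B=\{x_j\geq-b\}$ when $\Sigma_{ij}=\rho$.
\end{prop}

\begin{proof}
Let $W$ be a Brownian motion with covariance matrix $\Sigma$, and take $G=W_1$. For $0\leq t<1$ put $k_t=(1-t)^{-1/2}$ and
\[
f(t,x)=\Phi^{-1}\big(\P(x+\sqrt{1-t}\,G\in A)\big).
\]
Define $g$ in the same way from $B$. These functions are finite and smooth. Monotonicity of $A$, inequality \eqref{eq:shift} and Lemma~\ref{lem:diag}(i) give, respectively,
\[
\partial_if\geq0,\qquad \nabla f^T\Sigma\nabla f\leq k_t^2,\qquad \sum_i\partial_if\geq k_t .
\]
The same holds for $g$. Since all entries of $\Sigma$ are at least $\rho$,
\begin{equation}\label{eq:grad}
2\,\nabla f^T\Sigma\nabla g\;\geq\;2\rho k_t^2\;\geq\;\rho\,\nabla f^T\Sigma\nabla f+\rho\,\nabla g^T\Sigma\nabla g .
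\end{equation}

Let $J(p,q)=\Phi_\rho(\Phi^{-1}(p),\Phi^{-1}(q))$, extended by continuity to $[0,1]^2$. At $p=\Phi(f)$ and $q=\Phi(g)$, direct differentiation gives
\[
J_{pp}=-\rho\,\frac{\varphi_\rho(f,g)}{\varphi(f)^2},\qquad
J_{pq}=\frac{\varphi_\rho(f,g)}{\varphi(f)\varphi(g)},\qquad
J_{qq}=-\rho\,\frac{\varphi_\rho(f,g)}{\varphi(g)^2}.
\]
The processes $p_t=\Phi(f(t,W_t))$ and $q_t=\Phi(g(t,W_t))$ are the conditional probabilities of $\{G\in A\}$ and $\{G\in B\}$ given $W$ up to time $t$. They are martingales, with $dp_t=\varphi(f)\nabla f^TdW_t$ and $dq_t=\varphi(g)\nabla g^TdW_t$. By It\^o's formula the drift of $J(p_t,q_t)$ is
\[
\tfrac12\varphi_\rho(f,g)\,\big(2\nabla f^T\Sigma\nabla g-\rho\nabla f^T\Sigma\nabla f-\rho\nabla g^T\Sigma\nabla g\big),
\]
which is nonnegative by \eqref{eq:grad}. Being bounded, $J(p_t,q_t)$ is a submartingale on $[0,1)$. It starts at $\Phi_\rho(a,b)$. By martingale convergence it tends almost surely to the indicator of $\{G\in A\cap B\}$ as $t\to1$. Taking expectations finishes the proof.
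\end{proof}

\subsection{Correlation structures with a non-Gaussian associated law}

We next bound the effect of a change of scale on the probability of an increasing set. For general sets such a bound must depend on the dimension. For increasing sets the width takes its place.

\begin{lem}\label{lem:scale}
Let $\Sigma$ be a nonsingular correlation matrix whose entries are at least $\rho\in(0,\frac12]$, and let $w=w(\Sigma)$. Put
\[
\eta=\frac{\rho}{20},\qquad \delta=\frac{\rho^2}{200(1+w)} .
\]
For an increasing set $A$ let $a(\lambda)=\Phi^{-1}(\P(\lambda G\in A))$. Then
\[
|a(\lambda)-a(1)|\;\leq\;\eta\,(1+|a(1)|)\qquad\text{for }1\leq\lambda\leq1+\delta .
\]
\end{lem}

\begin{proof}
Write $a=a(1)$ and put
\[
s=1+|a|,\qquad \ell=\sqrt{2\log(6/\eta)},\qquad m=w+2s+\ell .
\]
If $\max_iG_i\leq m$ then $\lambda G\leq G+\delta m\one$. If $\min_iG_i\geq-m$ then $\lambda G\geq G-\delta m\one$. By \eqref{eq:conc}, each of these two conditions fails with probability at most
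\[
e^{-(2s+\ell)^2/2}\;\leq\;\tfrac16\eta\, e^{-2s^2}\;\leq\;\tfrac12\eta s\,\varphi(2s).
\]
The quantity $\sqrt\rho\,(2+\ell)$ increases with $\rho$ on $(0,\frac12]$ and is less than $4$ at $\rho=\frac12$. Since $m\leq s(w+2+\ell)$, we get
\[
\frac{\delta m}{\sqrt\rho}\;\leq\;\frac{\rho s\,(w+4)}{200(1+w)}\;\leq\;\tfrac12\eta s .
\]
Lemma~\ref{lem:diag}(ii) now gives
\[
\Phi(a-\tfrac12\eta s)-\tfrac12\eta s\,\varphi(2s)\;\leq\;\P(\lambda G\in A)\;\leq\;\Phi(a+\tfrac12\eta s)+\tfrac12\eta s\,\varphi(2s).
\]
On the interval $[a-\eta s,a+\eta s]$ we have $\varphi\geq\varphi(2s)$. Hence the left side is at least $\Phi(a-\eta s)$ and the right side is at most $\Phi(a+\eta s)$.
\end{proof}

\begin{thm}\label{th:kernel}
Let $\Sigma$ be a correlation kernel on an arbitrary index set, and write $\varrho=\varrho(\Sigma)$ and $w=w(\Sigma)$. There is a nonconstant $R>0$ for which $RG$ is associated if and only if $\varrho>0$ and $w<\infty$. More precisely, the following hold.
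\begin{enumerate}[(i)]
\item If $\varrho>0$ and $w<\infty$, then $RG$ is associated for every $R$ satisfying
\[
1\;\leq\;R\;\leq\;1+\frac{\varrho^2}{1000\,(1+w)}\qquad\text{almost surely}.
\]
\item If $3<w<\infty$, $\delta>6/(w-3)$, and $R$ is uniform on the two points $1$ and $1+\delta$, then $RG$ is not associated.
\item If $\varrho\leq0$ or $w=\infty$, then $RG$ is not associated for any nonconstant $R$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) We may assume that the index set is finite, since passing to a subset does not decrease $\varrho$ or increase $w$. Put $\rho=\varrho/2$. For small $\epsilon>0$ the matrix $(1-\epsilon)\Sigma+\epsilon I$ is nonsingular, its entries are at least $\rho$, and its width is close to $w$. Association is preserved under weak limits. So it suffices to treat $\Sigma$, $\rho$, $\eta$ and $\delta$ as in Lemma~\ref{lem:scale}, with $1\leq R\leq1+\delta$. Note that $\eta\leq1/40$.

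Let $A,B$ be increasing, and define $a(\lambda)$ and $b(\lambda)$ from them as in that lemma. Proposition~\ref{prop:pitt}, applied conditionally on $R$, reduces our task to proving
\begin{equation}\label{eq:goal}
\E\,\Phi_\rho\big(a(R),b(R)\big)\;\geq\;\E\,\Phi(a(R))\;\E\,\Phi(b(R)).
\end{equation}
By \eqref{eq:star}, and after exchanging $A$ and $B$ if needed, we may assume that $a(1)=-t$ and $|b(1)|\leq t$ for some $t\geq0$.

Suppose first that $t\geq1$. By Lemma~\ref{lem:scale}, for all $\lambda,\lambda'\in[1,1+\delta]$,
\[
a(\lambda)\leq-(1-2\eta)t,\qquad |b(\lambda)|\leq(1+2\eta)t,\qquad b(\lambda')\leq b(\lambda)+4\eta t .
\]
We have $1\leq(1-\rho^2)^{-1/2}\leq1+\rho^2$. So for every $z\leq a(\lambda)$,
\begin{align*}
\frac{b(\lambda)-\rho z}{\sqrt{1-\rho^2}}
&\;\geq\; b(\lambda)-\rho^2(1+2\eta)t+\rho(1-2\eta)t\\
&\;\geq\; b(\lambda)+0.4\rho t\;\geq\;b(\lambda').
\end{align*}
It follows that
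\begin{align*}
\Phi_\rho(a(\lambda),b(\lambda))
&=\int_{-\infty}^{a(\lambda)}\varphi(z)\,\Phi\Big(\frac{b(\lambda)-\rho z}{\sqrt{1-\rho^2}}\Big)dz\\
&\geq\Phi(a(\lambda))\,\Phi(b(\lambda')).
\end{align*}
Taking $\lambda$ and $\lambda'$ to be independent copies of $R$ gives \eqref{eq:goal}.

Suppose now that $t<1$. Then $a(R)$ and $b(R)$ stay within $2\eta$ of $a(1)$ and $b(1)$, and both are at most $1.05$ in absolute value. For $|a|,|b|\leq1.05$ the identity of \cite{plackett1954} gives
\[
\Phi_\rho(a,b)-\Phi(a)\Phi(b)\;=\;\int_0^\rho\varphi_u(a,b)\,du\;\geq\;\frac{\rho}{2\pi}\,e^{-2(1.05)^2}\;\geq\;\frac{\rho}{60}.
\]
Moreover, $\Phi(a(R))$ and $\Phi(b(R))$ have standard deviations at most $2\eta/\sqrt{2\pi}$. Their covariance is therefore at least $-2\eta^2/\pi\geq-\rho^2/600$. Since $\rho/60>\rho^2/600$, inequality \eqref{eq:goal} holds in this case too.

(ii) Choose a finite subset of indices whose width $w'>3$ satisfies $\delta>6/(w'-3)$. Then $(1+\delta)(w'-3)/(w'+3)>1$. With $r=1+\delta$ and $x=3$, the left side of \eqref{eq:obstruction} exceeds $0.48$ and the right side is less than $0.27$. So this subvector is not associated.

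(iii) The case $w=\infty$ follows from Theorem~\ref{th:width}(i). For $\varrho\leq0$ we use the principle that positive dependence without positive correlation forces Gaussianity, as in \cite{sampson1983} and \cite{rossell2021}. If $RG$ is associated then
\[
\P(X_s>1,\,X_t\leq-1)\;\leq\;\big(\E\bar\Phi(1/R)\big)^2\qquad\text{for all }s,t.
\]
The left side is a continuous nonincreasing function of $\Sigma_{st}$, and at $\Sigma_{st}=0$ it equals $\E[\bar\Phi(1/R)^2]$. Letting $\Sigma_{st}$ tend to $\varrho\leq0$, we find that $\bar\Phi(1/R)$ has variance zero. Hence $R$ is constant.
\end{proof}

For a finite matrix $\Sigma$ the width is always finite, and nothing is gained by allowing elliptical laws that are not scale mixtures. Indeed, a PQD pair cannot have $\Sigma_{ij}<0$, because then $\P(X_i>0,X_j>0)<\frac14$. If $\Sigma_{ij}=0$ then $(X_i,-X_j)$ has the same law as $(X_i,X_j)$, so PQD forces independence. By Maxwell's theorem $U$ is then Gaussian. Thus Theorem~\ref{th:kernel} answers (Q2) for all elliptical laws in finite dimension as well.

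\section{Examples}\label{sec:examples}

\begin{ex}[Weibull-type tails]\label{ex:weibull}
Suppose that $-\log H(r)\sim cr^\beta$ with $c,\beta>0$. For every $\epsilon>0$,
\[
\P\big(\Theta_1\geq1/(1+\epsilon)\big)\,H((1+\epsilon)r)\;\leq\;\Psi(r)\;\leq\;H(r),
\]
so $-\log\Psi$ has the same asymptotics. Hence \eqref{eq:T} holds whenever $1<\kappa^\beta<2<K^\beta$. This covers the exponential power and Kotz families, the Laplace family ($\beta=1$), and the elliptical logistic family and finite scale mixtures of normals ($\beta=2$). By Theorem~\ref{th:family}, each of these families has nonsingular associated members in every dimension. No Laplace law is $\mtp$, and neither is any logistic law with $d\geq3$ \citep{rossell2021}. So total positivity cannot detect these examples.

A lower bound on the correlations is unavoidable when $\beta\neq2$. Take logarithms in \eqref{eq:same} and \eqref{eq:opposite} and let $r\to\infty$. We find that every correlation $\rho$ of a nonsingular PQD member satisfies
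\[
\rho\;\geq\;\big|2^{1-2/\beta}-1\big| .
\]
For the Laplace family this reads $\rho\geq\frac12$.
\end{ex}

\begin{ex}[Tails that are too heavy or too light]
If $-\log\Psi$ is slowly varying then the first inequality in \eqref{eq:T} fails. This happens for the Student, Cauchy and non-Gaussian elliptical stable families, and for lognormal scale mixtures. At the other extreme, condition (iv) of Theorem~\ref{th:family} fails when the support is bounded, as for the uniform distribution on an ellipsoid. It also fails when $-\log\Psi$ grows exponentially. None of these families contains a nonsingular PQD law, however close to one the correlations are.
\end{ex}

\begin{ex}[Equal correlations]
Let all off-diagonal entries of a $d\times d$ matrix $\Sigma$ equal $\rho\in(0,1)$. Then $w(\Sigma)$ is $\sqrt{1-\rho}$ times the expected maximum of $d$ independent standard normal variables. It is therefore of order $\sqrt{(1-\rho)\log d}$.

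By Theorem~\ref{th:width} there are absolute constants $0<c<C$ such that the Laplace law is associated when $(1-\rho)\log d\leq c$, and is not associated when $(1-\rho)\log d\geq C$. By Theorem~\ref{th:kernel}, for fixed $\rho$ and large $d$, the largest $\delta$ such that every $R\in[1,1+\delta]$ gives an associated vector is of order $1/\sqrt{\log d}$. An infinite exchangeable elliptical sequence with $\rho\in(0,1)$ and no atom at zero is associated only if it is Gaussian.
\end{ex}

\begin{ex}[Processes]
Infinite dimension does not by itself force Gaussianity. For the stationary Ornstein--Uhlenbeck process on $[0,L]$ we have $\varrho=e^{-L}$ and $w<\infty$. So all its scale mixtures with a small enough relative range of scales are associated. The same holds for every sample continuous Gaussian field with unit variance and strictly positive correlations on a compact metric space. For Brownian motion on $(0,1]$ the correlations $\sqrt{s/t}$, $s\leq t$, have infimum zero. Hence no non-Gaussian scale mixture of Brownian motion is associated.
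\end{ex}

\section{Discussion}\label{sec:discussion}

Outside the Gaussian family, nonnegative correlations no longer guarantee association. We have identified what else is needed. On the side of the radial law, the requirement is the tail condition \eqref{eq:T}. On the side of the correlation structure, it is a positive lower bound on the correlations together with a finite Gaussian width. Both conditions are exact, and they show that association is available for many models that total positivity excludes.

We have not found the exact boundary of association for an individual pair consisting of a radial law and a correlation matrix. The threshold $\rho_0$ of Theorem~\ref{th:family} is far from optimal as constructed. For instance, the least correlation that makes the bivariate Laplace law associated lies in $[\frac12,1)$, but we do not know its value. Similarly, the bound in Theorem~\ref{th:kernel}(i) has the right order in $w$, but we make no such claim about its dependence on $\varrho$. It would also be interesting to know whether PQD and association coincide for each individual bivariate elliptical law, as they do in the Gaussian case.

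\end{document}
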